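\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp condition for the birth of Lorenz attractors and Sim\'o angels from the triple instability with $\mathbb{Z}_4$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an equilibrium state with three zero eigenvalues in a $\mathbb{Z}_4$-symmetric system of differential equations. Karatetskaia, Kazakov, Safonov and Turaev showed that this bifurcation creates pseudohyperbolic attractors, called Sim\'o angels, if the normal form coefficients satisfy $b_1<0$ and ${\rm Re}\,(a_0b_0)<0$. We find the exact range: the coefficients $a_0,b_0,b_1$ force the birth of Sim\'o angels, and likewise of Lorenz attractors, if and only if $b_1<0$ and $a_0b_0\notin[0,+\infty)$. We also prove that pairs of two-winged Sim\'o angels, which had been observed numerically, are born in an open set of families. The proofs use no computer assistance. They rest on new heteroclinic connections in the normal form and on a codimension-one criterion for the birth of Lorenz-like attractors.
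\end{abstract}

\section{Introduction and main results}\label{sec1}

An equilibrium state with three zero eigenvalues can produce chaos by a local bifurcation \cite{ACST85}, and a symmetry can make this chaos robust. For an axial symmetry the normal form is the Shimizu-Morioka system \cite{VV93,SST93}, whose Lorenz attractor was established with computer assistance in \cite{CTZ18}. An analytic proof for an extended model is given in \cite{OT17}. The case of $\mathbb{Z}_4$-symmetry was studied by Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST}. Besides Lorenz attractors, they found a new kind of robustly chaotic attractor, the Sim\'o angel. It also appears in a three-dimensional H\'enon map \cite{KKST2} and in a network of four phase oscillators \cite{KKST3}.

In this paper we determine for which coefficients of the normal form these attractors must appear. The setting is that of \cite{KKST}. The symmetry acts on the center manifold, with coordinates $u\in\mathbb C$ and $z\in\mathbb R$, by
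$$
S(u,z)=(iu,-z),
$$
and the unfolding of the triple zero eigenvalue is
\begin{equation}\label{NF}
\begin{aligned}
\dot{u}&=(-\gamma+i \beta )\, u+a_0 \, zu^*  + a_1\, u^2u^*+a_2\, z^2 u + a_3\, (u^*)^3+O_4, \\
\dot{z}&=\mu\, z+b_0\, u^2+b_0^*\, (u^*)^2 +b_1\, z^3+ b_2\, zuu^*+O_4.
\end{aligned}
\end{equation}
Here $\gamma,\beta,\mu$ are small real parameters, $b_1,b_2$ are real, the other coefficients are complex, and $O_4$ denotes $S$-symmetric terms of order at least four. All families are $C^r$ in the variables and parameters, with $r$ sufficiently large. The coefficients may depend on the parameters, and conditions on them refer to their values at $\gamma=\beta=\mu=0$. The simplest family with given $a_0,b_0,b_1$ is the truncated one, with constant coefficients:
\begin{equation}\label{trunc}
\dot u=(-\gamma+i\beta)u+a_0zu^*,\qquad \dot z=\mu z+2\,{\rm Re}\,(b_0u^2)+b_1z^3 .
\end{equation}

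Three types of attractors are distinguished in \cite{KKST,KKST2}: a symmetric pair of Lorenz attractors, a four-winged Sim\'o angel, and a pair of two-winged Sim\'o angels. We recall the definitions in Section~\ref{sec2}. We say that an attractor of a given type is \emph{born} if it exists in an arbitrarily small neighborhood of the origin $O$ for open sets of arbitrarily small parameter values.

Two existence results are obtained in \cite{KKST}, both for $b_1<0$. If ${\rm Im}\,(a_0b_0)\ne0$, Lorenz attractors are born \cite[Theorem 1.1]{KKST}; this relies on the computer-assisted theorem of \cite{CTZ18}. If ${\rm Re}\,(a_0b_0)<0$, both Lorenz attractors and Sim\'o angels are born \cite[Theorem 1.3]{KKST}. To our knowledge, the birth of Sim\'o angels has not been proved for any coefficients with ${\rm Re}\,(a_0b_0)\geq0$. Our main result gives the whole range.

\begin{theorem}\label{th1}
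For $(a_0,b_0,b_1)\in\mathbb C\times\mathbb C\times\mathbb R$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] a four-winged Sim\'o angel is born in every family \eqref{NF} with these coefficients;
\item[{\rm (ii)}] a symmetric pair of Lorenz attractors is born in every such family;
\item[{\rm (iii)}] the coefficients satisfy
\begin{equation}\label{cond}
b_1<0,\qquad a_0b_0\notin[0,+\infty).
\end{equation}
\end{itemize}
If \eqref{cond} fails, then system \eqref{trunc} has none of the three types of attractors for any $\gamma,\beta,\mu$. If $b_1>0$, then none of them is born in any family \eqref{NF}.
\end{theorem}

Thus, in a generic family ($b_1\neq0$ and ${\rm Im}\,(a_0b_0)\ne0$) the sign of $b_1$ alone decides the outcome. Both kinds of attractors are born if $b_1<0$. If $b_1>0$, the corresponding repellers are born instead, since time reversal changes the sign of $b_1$ and preserves $a_0b_0$.

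The implication (iii)$\Rightarrow$(ii) also follows from the two results of \cite{KKST} taken together; for this implication, what is new is a proof without computer assistance. Both existence statements follow from a more precise one. For $b_1<0$ and $\mu>0$, let $O^+$ and $O^-=S(O^+)$ be the non-zero equilibria on the $z$-axis.

\begin{theorem}\label{th2}
Let \eqref{cond} hold. For every sufficiently small $\mu>0$ there is a smooth arc $h$ in the $(\gamma,\beta)$-plane on which $O$ is a saddle-focus and the four unstable separatrices of $O^\pm$ tend to $O$. Every smooth path crossing $h$ transversely contains two infinite sequences of disjoint intervals which accumulate to $h$ from opposite sides. On one side they correspond to a symmetric pair of Lorenz attractors, and on the other side to a four-winged Sim\'o angel. The attractors persist under small changes of $(\gamma,\beta,\mu)$. The arc and the attractors lie within $O(\sqrt\mu)$ of the origin.
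\end{theorem}

Pairs of two-winged angels were found numerically in \cite{KKST,KKST2}, whereas the angels constructed in \cite{KKST} are four-winged. The new range of coefficients contains an open set of families in which all three types are born.

\begin{theorem}\label{th3}
Let $b_1<0$, ${\rm Re}\,(a_0b_0)>0$ and ${\rm Im}\,(a_0b_0)\ne0$ in \eqref{trunc}. Every family \eqref{NF} sufficiently $C^4$-close to \eqref{trunc} has, for each sufficiently small $\mu>0$, a pair of two-winged Sim\'o angels for an open set of $(\gamma,\beta)$. These parameter values and the attractors lie within $O(\sqrt\mu)$ of the origin.
\end{theorem}

We do not decide whether two-winged angels are born in the whole range \eqref{cond}. Nor do we classify individual families in the degenerate cases $b_1=0$ or $a_0b_0\in[0,+\infty)$.

The scheme of the proof comes from \cite{KKST}: find a heteroclinic cycle through $O^\pm$ and $O$, and rescale the return map near it. In \cite{KKST} the cycle lies near invariant planes of the quadratic part of \eqref{NF} at $\beta=0$, and $O$ has a double stable eigenvalue. For ${\rm Re}\,(a_0b_0)\ge0$ the separatrices in these planes are unbounded. In Section~\ref{sec4} we find other connections, with $\beta\ne0$. For ${\rm Re}\,(a_0b_0)>0$ they arise near an integrable system which has an additional line of equilibria. The separatrix drifts slowly along this line, leaves it, and spirals into $O$. In Section~\ref{sec5} we show that a double eigenvalue at $O$ is not needed for the birth of the attractors. The necessity of \eqref{cond} is proved in Section~\ref{sec3}.

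\section{Pseudohyperbolic attractors and the model map}\label{sec2}

We use the geometric model of \cite[Section 2]{KKST}, a symmetric version of the Afraimovich-Bykov-Shilnikov model \cite{ABS82}, stated in terms of the return map. Consider an $S$-symmetric vector field in $\mathbb R^3$ with the following properties.
\begin{itemize}
\item[(A1)] The $z$-axis contains two saddles $O^+$ and $O^-=S(O^+)$ with eigenvalues $\lambda_1>0>\lambda_2>\lambda_3$. The axis corresponds to $\lambda_2$, and the saddle index $\nu=-\lambda_2/\lambda_1$ is less than $1$.
\item[(A2)] There are rectangular cross-sections $\Pi^+$ and $\Pi^-=S(\Pi^+)$, cut in two by $W^s_{loc}(O^+)$ and $W^s_{loc}(O^-)$ respectively. Off these two lines, the return map $T$ of $\Pi^+\cup\Pi^-$ is defined, and the closure of its image lies in the interior of $\Pi^+\cup\Pi^-$. The unstable separatrices of $O^\pm$ also arrive at $\Pi^+\cup\Pi^-$.
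\item[(A3)] The map $T$ is singular hyperbolic: there are complementary cone fields $C^u$, $C^{ss}$ such that $C^u$ is strictly invariant and uniformly expanded under $DT$, the same holds for $C^{ss}$ under $DT^{-1}$, and the tangents to the two lines lie inside $C^{ss}$.
\end{itemize}
The flow is then pseudohyperbolic in an absorbing domain containing $O^\pm$, and this structure persists under small symmetric perturbations; see \cite{ABS82,TS98} and \cite[Section 2]{KKST}. In particular, every orbit in the domain has a positive top Lyapunov exponent. The attractors are the sets $\Lambda(O^\pm)$ of points attainable from $O^\pm$ by pseudo-orbits with arbitrarily small jumps.

If $T$ takes each of $\Pi^\pm$ into itself, the sets $\Lambda(O^\pm)$ form a \emph{symmetric pair of Lorenz attractors}. If $T$ interchanges $\Pi^+$ and $\Pi^-$, we have a \emph{four-winged Sim\'o angel} when $\Lambda(O^+)=\Lambda(O^-)$, and a \emph{pair of two-winged Sim\'o angels} when these sets are disjoint. Put $\hat T=T$ in the Lorenz case and $\hat T=S^{-1}\circ T$ in the Sim\'o case, so that $\hat T$ acts on $\Pi^+$.

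Our return maps will be close to the odd extension of $\pm f$, where
$$
f(Y)=-1+cY^\nu,\qquad Y>0.
$$
For $\nu\le1/2$ and $c<2$ this map does not expand the Euclidean metric near $Y=1$. Its hyperbolicity for suitable $c$ is stated in \cite[Theorem 5.3]{KKST}, with the proof deferred to a separate paper. An explicit metric gives all that we need.

\begin{lemma}\label{metric}
For every $\nu\in(0,1)$ there are $c>1$ and $L>1$ with $cL^\nu<2$, and a smooth positive even function $m$, such that
$$
q:=\inf_{0<Y\le L}\ f'(Y)\,\frac{m(f(Y))}{m(Y)}>1 .
$$
Moreover, there are $0<\nu_1<\nu_2<1$ such that the choice can be made with the following properties. If $\nu<\nu_1$, then $q>\sqrt2$. If $\nu>\nu_2$, then
\begin{equation}\label{swap}
|f|>0.61\ \text{ on }(0,0.3],\qquad |f|<0.29\ \text{ on }[0.6,L].
\end{equation}
\end{lemma}

\begin{proof}
For $\nu>1/2$ take $m=1$, $c\in(1/\nu,2)$ and $L$ close to $1$. For $\nu$ close to $1$ we may take $c=5/4$ and $L=1.02$. Then \eqref{swap} holds by continuity, since at $\nu=1$ the two extreme values of $|f|$ are $0.625$ and $0.275$.

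For $\nu\le1/2$ take $c=\nu^{-\nu}\in(1,2)$, $m(Y)=1/(\nu^2+Y^2)$, and $L$ close to $1$. With $Y=\nu e^s$ we have $f=e^{\nu s}-1$ and $f'=e^{(\nu-1)s}$, so the expansion factor is
$$
\frac{2\cosh s}{e^{-\nu s}+4\nu^{-2}\sinh^2(\nu s/2)}\ \ge\ \frac{2\cosh s}{e^{|s|/2}+16\sinh^2(s/4)} .
$$
The right-hand side tends to infinity as $|s|\to\infty$. With $X=e^{|s|/2}\ge1$, its numerator minus its denominator equals
$$
\frac{(X-1)(X-2)^2}{X}+\frac1{X^2}>0 .
$$
Hence $q>1$. As $\nu\to0$, the left-hand side tends to $2\cosh s/(1+s^2)$ uniformly on compact sets. This limit exceeds $\sqrt2$, because $2+s^2+s^4/12-\sqrt2(1+s^2)$ is a quadratic polynomial in $s^2$ with discriminant $(7-5\sqrt2)/3<0$. Together with the uniform bound for large $|s|$, this gives $q>\sqrt2$ for small $\nu$.
\end{proof}

\begin{proposition}\label{model}
Fix $\nu\in(0,1)$ and take $c,L$ from Lemma~\ref{metric}. Consider a sequence of $S$-symmetric systems satisfying {\rm(A1)}, with saddle indices $\nu^{(j)}\to\nu$. Suppose that $\Pi^+=\{|x|\le x_0,\ |Y|\le L\}$, that $W^s_{loc}(O^+)$ is $Y=0$, and that $S^2$ acts by $(x,Y)\mapsto(-x,-Y)$. Suppose also that $\hat T:(x,Y)\mapsto(\bar x,\bar Y)$ is defined for $Y\ne0$, that the separatrix $Y=+0$ returns with $\bar Y=-\sigma_j$, where $\sigma_j=\pm1$, and that for $Y>0$, uniformly as $j\to\infty$,
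\begin{equation}\label{est}
\begin{gathered}
\frac{\partial\bar Y}{\partial Y}=(\sigma_jc\nu+o(1))\,Y^{\nu^{(j)}-1},\qquad
\frac{\partial\bar x}{\partial Y}=o(1)\,Y^{\nu^{(j)}-1},\\
\frac{\partial(\bar x,\bar Y)}{\partial x}=o(1),\qquad \bar x=o(1).
\end{gathered}
\end{equation}
Then {\rm(A2)} and {\rm(A3)} hold for large $j$. In the Sim\'o case, there is a four-winged angel if $\nu<\nu_1$, and a pair of two-winged angels if $\nu>\nu_2$.
\end{proposition}

\begin{proof}
Carry the coordinates to $\Pi^-$ by $S$. On each section $T$ is then given by $\pm\hat T$, and $\hat T$ is odd. Integrating \eqref{est} gives $\bar Y=\sigma_jf(Y)+o(1)$ for $Y>0$. Since $|f|<1<L$, we get (A2).

Let $C^u=\{|dx|\le|dY|\}$ and $C^{ss}=\{|dY|\le|dx|\}$, and use the norm $m(Y)\max(|dx|,|dY|)$. For a vector in $C^u$,
$$
|d\bar Y|=(c\nu+o(1))|Y|^{\nu^{(j)}-1}|dY|,\qquad |d\bar x|=o(|d\bar Y|).
$$
So $C^u$ is strictly invariant, and hence $C^{ss}$ is strictly backward invariant. The expansion factor in $C^u$ is uniformly large near $Y=0$, and elsewhere it converges uniformly to that of Lemma~\ref{metric}. It is therefore at least $q-o(1)$. If the image of a vector lies in $C^{ss}$, then \eqref{est} gives $|Y|^{\nu^{(j)}-1}|dY|=o(|dx|)$, and so $|d\bar x|=o(|dx|)$. This proves (A3).

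Consider the Sim\'o case with $\nu<\nu_1$. We adapt the $\sqrt2$ argument of Williams \cite{W79}. Take an arbitrarily short curve tangent to $C^u$ through the point where a separatrix of $O^+$ meets $\Pi^-$. Suppose that its iterates never meet $W^s_{loc}(O^-)$. Then a connected piece is cut only on $\Pi^+$, that is, at most once in two steps and into at most two parts. If we keep the longer part, the length is multiplied by at least $q^2/2-o(1)>1$ every two steps. This is impossible, since curves tangent to $C^u$ have bounded length. Thus $O^-$ is attainable from $O^+$. By symmetry, $\Lambda(O^+)=\Lambda(O^-)$.

If $\nu>\nu_2$, then by \eqref{swap} the union of $\Pi^+\cap\{|Y|\le0.3\}$ and $\Pi^-\cap\{|Y|\ge0.6\}$ is mapped by $T$ strictly into its interior. It is disjoint from its image under $S$. These two sets define disjoint absorbing domains, one containing $O^+$ and the other containing $O^-$. Hence $\Lambda(O^+)\cap\Lambda(O^-)=\emptyset$.
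\end{proof}

\section{Non-existence of the attractors}\label{sec3}

Here we prove the last two assertions of Theorem~\ref{th1}, and with them the implications (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iii). All three types of attractors require saddles as in (A1) with bounded unstable separatrices.

\begin{proposition}\label{nec}
If $b_1>0$, then system \eqref{NF} has no saddles satisfying {\rm(A1)} near $O$ for small parameter values. If \eqref{cond} fails, then, for any parameter values, system \eqref{trunc} has no such saddles with bounded unstable separatrices.
\end{proposition}

\begin{proof}
At an equilibrium $(0,z_0)$ with $z_0\ne0$, the eigenvalue along the axis is $2z_0^2(b_1+o(1))$. For system \eqref{trunc} it is exactly $2b_1z_0^2$. By (A1) it must be negative. This proves the first claim, and the second one for $b_1\ge0$. If $a_0=0$ in \eqref{trunc}, the other two eigenvalues are $-\gamma\pm i\beta$, and (A1) fails again.

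In the remaining case, a rotation of $u$ makes $a_0>0$ and $b_0\ge0$. In the variables $R=|u|^2$, $\psi=2\arg u$, system \eqref{trunc} is
$$
\dot R=2R(a_0z\cos\psi-\gamma),\quad \dot\psi=2(\beta-a_0z\sin\psi),\quad \dot z=\mu z+b_1z^3+2b_0R\cos\psi .
$$
Suppose that $O^+=(0,z_0)$, $z_0>0$, satisfies (A1). Its separatrices leave in the direction $\psi_0$, where $|\psi_0|<\pi/2$, $a_0z_0\sin\psi_0=\beta$ and $a_0z_0\cos\psi_0>\gamma$. Choose $\psi_1\in(|\psi_0|,\pi/2)$ with $a_0z_0\cos\psi_1>\gamma$. For $t$ near $-\infty$ we have $|\psi|<\psi_1$ and
$$
\frac{d}{dt}(z-z_0)\ge-|b_1|\,z(z+z_0)(z-z_0).
$$
Since $z\to z_0$ as $t\to-\infty$, this gives $z\ge z_0$. The set $\{z\ge z_0,\ |\psi|\le\psi_1\}$ is forward invariant, because $\dot z\ge0$ at $z=z_0$ and $\pm\dot\psi<0$ at $\psi=\pm\psi_1$. In this set $\dot R/R\ge2(a_0z_0\cos\psi_1-\gamma)>0$. So the separatrices are unbounded.
\end{proof}

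\section{Heteroclinic connections to a saddle-focus}\label{sec4}

From now on \eqref{cond} holds and $\mu>0$. Put $\varepsilon=\sqrt{\mu/|b_1|}$, $\gamma=|a_0|\varepsilon\rho$ and $\beta=|a_0|\varepsilon\omega$, with $(\rho,\omega)$ bounded. The coordinate of $O^+$ is $z_0=\varepsilon(1+O(\varepsilon))$. Following \cite{KKST}, up to constant factors, we rescale
$$
u=\varepsilon\sqrt{|a_0/b_0|}\;e^{i\arg(a_0)/2}\,u_{new},\qquad z=z_0z_{new},\qquad t_{new}=2|a_0|\varepsilon t .
$$
This gives the $S$-symmetric system
\begin{equation}\label{sys}
2\dot u=(-\rho+i\omega)u+zu^*+\varepsilon F_1,\qquad \dot z={\rm Re}\,(e^{i\chi}u^2)+\varepsilon F_2,
\end{equation}
where $\chi=\arg(a_0b_0)$. The functions $F_{1,2}$ are smooth in all variables and parameters up to $\varepsilon=0$. The function $F_1$ is odd in $u$, the function $F_2$ is even in $u$, and
$$
F_2|_{u=0}=k(z-z^3)(1+O(\varepsilon)),\qquad k=|b_1|/(2|a_0|).
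$$
The change $u\to u^*$ reverses the signs of $\chi$ and $\omega$, so we may assume that $0<\chi\le\pi$. We write $A=\cos\chi$ and $B=\sin\chi$. The eigenvalues of $O$ and of $O^\pm=(0,\pm1)$ are
\begin{equation}\label{eig}
\begin{aligned}
O:&\quad \tfrac12(-\rho\pm i\omega),\quad k\varepsilon+O(\varepsilon^2);\\
O^\pm:&\quad \tfrac12\bigl(-\rho\pm\sqrt{1-\omega^2}\,\bigr)+O(\varepsilon),\quad -2k\varepsilon+O(\varepsilon^2).
\end{aligned}
\end{equation}

Let $\rho>0$, $|\omega|<1$, and let $\varepsilon\ge0$ be small. We denote by $W^s(O)$ the two-dimensional stable manifold of $O$ (the strong stable manifold if $\varepsilon=0$). In a neighborhood $U$ of $O$ it is a graph $z=g(u)$ which depends smoothly on $(\rho,\omega,\varepsilon)$.

Suppose that $O^+$ has a positive eigenvalue, and let $\Gamma$ be one of its unstable separatrices. Along $\Gamma$ there is a unique field of planes $E$ which is invariant under the linearized flow and tends, as $t\to-\infty$, to the plane spanned by the unstable eigenvector and the $z$-axis. It is tangent to the extended unstable manifold of $O^+$. It depends continuously on the parameters, because the third eigenvalue is separated from the other two \cite{book}. We call $\Gamma$ a \emph{transverse connection} if $\Gamma\subset W^s(O)$ and $E$ is transverse to $W^s(O)$. By symmetry, all four separatrices of $O^\pm$ then tend to $O$.

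\begin{theorem}\label{het}
For every $\chi\in(0,\pi]$ there is a point $(\rho_0,\omega_0)$ with
\begin{equation}\label{gap}
\omega_0\ne0,\qquad 0<\sqrt{1-\omega_0^2}-\rho_0<2\rho_0,
\end{equation}
at which system \eqref{sys} with $\varepsilon=0$ has a transverse connection. For all small $\varepsilon\ge0$, a transverse connection exists on a smooth arc near $(\rho_0,\omega_0)$, and it splits with non-zero velocity across this arc.
\end{theorem}

The main case is $A>0$. We treat it first, in a form which will also give Theorem~\ref{th3}. Let $0<\chi<\pi/2$ and put
$$
\rho=B-\eta,\quad\omega=A+e,\quad R=|u|^2,\quad\psi=2\arg u=\frac\pi2-\chi+\theta,\quad z=1-v .
$$
Thus $\sin\psi=A$ and $\cos\psi=B$ at $\theta=0$. System \eqref{sys} becomes
\begin{equation}\label{pol}
\begin{aligned}
\dot R&=R\,(\eta+z\cos\psi-B+f_1),\\
\dot\theta&=A-z\sin\psi+e+f_2,\\
\dot v&=R\,(\sin\theta+f_3)-\alpha(v)\,v,
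\end{aligned}
\end{equation}
where $\alpha(v)=k\varepsilon(1-v)(2-v)(1+O(\varepsilon))$. By the parity of $F_{1,2}$, the functions $f_i$ are smooth in $(R,\theta,v)$ up to $R=0$, and they are $O(\varepsilon)$ in $C^1$. Set $R_0=2+4/A$.

\begin{proposition}\label{canard}
Let $0<\chi<\pi/2$. There is $\kappa_0>0$, locally uniform in $\chi$ and independent of $F_{1,2}$, such that the following holds for each $\kappa\in(0,\kappa_0)$ and all sufficiently small $\eta>0$. Assume that
\begin{equation}\label{small}
0\le\varepsilon\le\frac{\eta}{4k},\qquad |f_i|\le\kappa\eta\ \ \text{ for }\ R\le R_0,\ |v|\le1,\ |e|\le4\kappa\eta .
\end{equation}
Then there is a segment $I\subset[-4\kappa\eta,4\kappa\eta]$ such that, for $e\in I$, the point $O^+$ has the unstable eigenvalue $\frac12\eta(1+O(\kappa))$ and $\Gamma$ enters $U$. The value $D(e)$ of $z-g(u)$ at a continuously chosen point of $\Gamma\cap U$ has opposite signs at the ends of $I$. Every zero of $D$ corresponds to a transverse connection.
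\end{proposition}

\begin{proof}
Put $r=\kappa\eta$ and
$$
c_0=\frac A{16}\Bigl(1-\exp\Bigl(-\frac{B}{10R_0}\Bigr)\Bigr)\le\frac{A}{160R_0}.
$$
We choose, in this order, a large constant $M$, a small $\kappa$, a small $d>0$, and a small $\eta$. The bounds on $M$, $\kappa$ and $d$ depend only on $\chi$. For small $|v|$ and $|\theta|$ we have $0\le\alpha\le\eta$, $|z\cos\psi-B|\le|v|+|\theta|$, and
\begin{equation}\label{theta}
\dot\theta=q_1v-q_2\theta+e+f_2,\qquad |e+f_2|\le5r,
\end{equation}
where $q_1=\sin\psi\in[A/2,1]$ and $q_2=(\sin\psi-A)/\theta\in[B/2,1]$.

\emph{Step 1: drift along the line $v=\theta=0$.}
System \eqref{pol} has an equilibrium with $R=v=0$ and $\theta=O(r)$, at which $\dot R/R=\eta(1+O(\kappa))$. This gives the unstable eigenvalue of $O^+$, and $\Gamma$ is the orbit leaving this equilibrium. Follow $\Gamma$ until the first moment $t_1$ at which $|v|=Mr$ or $R=R_0$. Let $V(t)=\sup_{\tau\le t}|v(\tau)|$. By \eqref{theta}, for $t\le t_1$,
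\begin{equation}\label{tube}
|\theta|\le\frac{2(V+5r)}B\le\frac{4Mr}B,\qquad \frac\eta2\le\frac{\dot R}R\le2\eta,
\end{equation}
provided that $\kappa M$ is small. In particular, $t_1$ is finite. The function $V$ grows at a rate of at most $R(|\theta|+r)$, so $dV/dR\le22(V+r)/(B\eta)$. Taking $M>\exp(44/(Bc_0))$, we get
\begin{equation}\label{Rlow}
R(t_1)>2\eta/c_0 .
\end{equation}

Suppose that $v(t_1)=Mr$, and let $t_0<t_1$ be the last moment with $v=Mr/2$. Then $\dot v(t_0)\ge0$, so $\theta(t_0)\ge-2r$. On $[t_0,t_1]$ we have $\dot v\le5R_0Mr/B$, so $t_1-t_0\ge B/(10R_0)$. On the same interval, for large $M$,
$$
\frac d{dt}(\theta+2r)\ge\frac{AMr}8-q_2(\theta+2r).
$$
Hence $\theta(t_1)+2r\ge2c_0Mr$, and $\theta(t_1)\ge c_0Mr$ if $c_0M\geq4$. By \eqref{Rlow}, $\dot v(t_1)\ge(c_0R/2-\eta)Mr>0$. The case $v(t_1)=-Mr$ is the same with the signs reversed. So the exit is always transverse. The point $(R,v)(t_1)$ therefore moves continuously with $e$ along the broken line formed by the three sides $v=Mr$, $R=R_0$ and $v=-Mr$.

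Let $e=4r$. Then $\theta(-\infty)\ge3r$, and \eqref{pol}, \eqref{theta} show that the inequalities $\theta>2r$ and $v>0$ hold up to $t_1$. Hence $\dot v\ge Rr/2-\eta Mr$, and $dv/dR\ge r/(8\eta)$ once $R\ge4M\eta$. So the exit occurs through $v=Mr$, with $R\le12M\eta<1/2$. In the same way, for $e=-4r$ it occurs through $v=-Mr$. By continuity there is a segment $I_1$ of values of $e$ on which $v(t_1)=Mr$ and $1/2\le R(t_1)\le R_0-1$, with the two extreme values of $R(t_1)$ taken at the ends of $I_1$.

\emph{Step 2: departure from the line.}
For $e\in I_1$ and $t=t_1$ the orbit lies in the wedge
$$
c_0v\le\theta\le4v/B,\qquad Mr\le v\le d,\qquad 1/4\le R\le R_0 .
$$
In this wedge $\dot v\ge(c_0R/2-\eta)v\ge c_0v/10$. On the face $\theta=4v/B$ we have $\dot\theta\le-v+5r<0$. On the face $\theta=c_0v$ we have
$$
\dot\theta-c_0\dot v\ge(A/2-c_0-2c_0^2R_0)\,v-5r>0 .
$$
Also $|dR/dv|\le C(1+\eta/v)$, where $C$ depends only on $\chi$. So $R$ changes by at most $C(d+\eta\ln(d/r))<1/4$. Thus $\Gamma$ stays in the wedge until it crosses $v=d$, at a point $p(e)$ which depends continuously on $e$.

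Introduce the functions
$$
Q=R\sin\psi={\rm Im}\,u^2,\qquad \zeta=z-Q,\qquad N=A-z\sin\psi .
$$
At one end of $I_1$ we have $\zeta(p(e))\ge1/4-d>1/8$, and at the other $\zeta(p(e))<-1$. In the wedge,
$$
\dot N=\dot v\sin\psi-z\cos\psi\,(N+e+f_2),
$$
which is positive whenever $N<-5r$. Since $N(t_1)=O(Mr)$, we get $N(p(e))\ge-O(\eta)$.

Fix $\zeta_0\in(0,d^2/8)$, independent of $\eta$, such that the segment $|z|\le\zeta_0$ of the axis lies in $U$. Choose $I\subset I_1$ on which $|\zeta(p(e))|\le\zeta_0$, with the values $\pm\zeta_0$ taken at the ends. As $\eta\to0$, the points $p(e)$, $e\in I$, approach the compact set
$$
K=\{v=d,\ \ c_0d\le\theta\le4d/B,\ \ 1/4\le R\le R_0,\ \ N\ge0,\ \ |\zeta|\le\zeta_0\}.
$$

\emph{Step 3: the integrable limit.}
Let $\eta=e=\varepsilon=0$. Then $\dot Q=\dot z=R(A\cos\psi-B\sin\psi)$, so $\zeta$ is a first integral, and $z-g(u)=\zeta$ in $U$. We claim that every orbit starting in $K$ tends to the point $(0,\zeta)$ of the axis. Put
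$$
G_\pm=\tfrac12(1\mp z)^2\pm Q-AR .
$$
Direct computation gives
\begin{gather}
\dot G_\pm=BRN,\qquad G_\pm+RN=(1\mp z)\bigl(\tfrac12(1\mp z)\pm Q\bigr),\label{G}\\
\dot N|_{N=0}=R\sin^2\psi\,(B-z\cos\psi).\label{N}
\end{gather}
If $N=0$ and $|z|<1$, then $\sin\psi\ne0$ and $|z\cos\psi|=\sqrt{z^2-A^2}<B$. So \eqref{N} is positive for $R>0$. By \eqref{G}, the inequalities $G_\pm>0$ and $RN\ge0$ exclude $z=\pm1$. It follows that the set
$$
\{R>0,\ \ N\ge0,\ \ G_+>0,\ \ G_->0,\ \ |z|<1\}
$$
is forward invariant. It is bounded, since $G_++G_-=1+z^2-2AR$. It contains $K$, because on $K$ we have $G_+=d^2/2+R(\sin\psi-A)\ge d^2/2$ and $G_-=G_++2\zeta>0$.

On the $\omega$-limit set of an orbit from $K$, the monotone functions $G_\pm$ are positive constants. So $RN\equiv0$ and $|z|<1$ there. By \eqref{N} this forces $R=0$, which proves the claim.

The segment $|z|\le\zeta_0$ of the axis is normally attracting. By compactness there is $t_*$ such that the time-$t_*$ map takes a neighborhood of $K$ into $U$, for all small $\eta,e,\varepsilon$. Let $\Delta$ be the composition of $z-g(u)$ with this map. As $\eta\to0$, we have $\Delta\to\zeta$ in $C^1$ near $K$. Hence $D(e)=\Delta(p(e))$ has opposite signs at the ends of $I$.

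\emph{Step 4: transversality.}
We follow the plane $E$ along $\Gamma$, in the spirit of the exchange lemma \cite{JK94}. Up to the point $p(e)$, the Jacobian matrix of \eqref{pol} in the variables $(R,v,\theta)$ is
$$
\begin{pmatrix}0&-BR&-AR\\0&0&R\\0&A&-B\end{pmatrix}+O(d).
$$
A plane $d\theta=p_1\,dR+p_2\,dv$ with bounded $p_{1,2}$ therefore evolves by
$$
\begin{aligned}
\dot p_1&=-p_1(B+Rp_2-ARp_1)+O(d),\\
\dot p_2&=A-Bp_2-Rp_2^2+Rp_1(B+Ap_2)+O(d).
\end{aligned}
$$
For small $d$, the rectangle $|p_1|\le\sqrt d$, $0\le p_2\le2/B$ is forward invariant. At the equilibrium from which $\Gamma$ starts, the invariant plane complementary to the strong stable direction has $(p_1,p_2)=(0,A/B)+O(d)$. This point lies inside the rectangle. So the invariant plane field along $\Gamma$ which tends to this plane as $t\to-\infty$ stays in the rectangle.

In the coordinates $(u,z)$ this field tends to the plane spanned by the unstable eigenvector and the $z$-axis, since $p_{1,2}$ are bounded and $R\to0$. Hence it is $E$. At $p(e)$ it contains the bounded vector $(dR,dv,d\theta)=(0,1,p_2)$, on which
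$$
d\zeta=-1-p_2R\cos\psi\le-1 .
$$
For small $\eta$, then, $d\Delta$ does not vanish on $E$. Since $\{\Delta=0\}$ is a piece of $W^s(O)$, every zero of $D$ gives a transverse connection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{het}]
Let $\varepsilon=0$. The $z$-axis then consists of equilibria. For $s>\sqrt{\rho^2+\omega^2}$ the point $(0,s)$ has an unstable separatrix $\Gamma(s)$, and $E$ is tangent to the surface formed by these separatrices. Near a connection, let $D(\rho,\omega,s)$ be the value of $z-g(u)$ at a smoothly chosen point of $\Gamma(s)\cap U$. Transversality means that $\partial_sD\ne0$. It suffices to find a point at which
\begin{equation}\label{goal}
D=0,\qquad\partial_sD\ne0,\qquad\omega\ne0,\qquad0<\sqrt{s^2-\omega^2}-\rho<2\rho .
\end{equation}
Indeed, up to a change of time, the system is invariant under multiplication of $u,z,\rho,\omega$ by a common positive factor. So we may normalize $s=1$. By the same invariance, $\rho\,\partial_\rho D+\omega\,\partial_\omega D=-s\,\partial_sD\ne0$ on $\{D=0\}$. The implicit function theorem gives the arcs for small $\varepsilon$, and the connections on them are transverse by the continuity of $E$.

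\emph{The case $A>0$.} Apply Proposition~\ref{canard} with $\varepsilon=0$, so that $f_i=0$, and with a fixed small $\eta$. At a zero of $D$ we have $s=1$, $\omega=A+O(\eta)\ne0$, and $0<\sqrt{1-\omega^2}-\rho=O(\eta)$, while $\rho=B-\eta$. This gives \eqref{goal}.

\emph{The case $A<0$.} Here we use the connection found in \cite[Section 4]{KKST}. For $\omega=0$ the plane ${\rm Im}\,u=0$ is invariant, and its orbits lie on the ellipses $(z-\rho)^2-2Au^2={\rm const}$. For $\rho=1/2$ the separatrix $\Gamma(1)$ tends to $O$. The plane contains the $z$-axis, so it is transverse to $W^s(O)$. Solving $D=0$ for $s$ at a small $\omega\ne0$, we get \eqref{goal}.

\emph{The case $A=0$.} Take $\rho=1$ and $\omega>0$, and put $u=X/\sqrt\omega+i\sqrt\omega\,Y$. The system becomes
$$
2\dot X=(z-1)X-\omega^2Y,\qquad2\dot Y=X-(z+1)Y,\qquad\dot z=-2XY .
$$
It extends smoothly to $\omega=0$, together with $\Gamma(s)$ and $W^s(O)$. By the implicit function theorem, it is enough to find a transverse connection with $1<s<2$ at $\omega=0$. For $\omega=0$ and $X>0$, the variables $P=X^2$ and $Q=2XY$ satisfy
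\begin{equation}\label{PQ}
\dot P=(z-1)P,\qquad\dot Q=P-Q,\qquad\dot z=-Q .
\end{equation}
On $\Gamma(s)$ we have $0<Q\le\sup P$, so $z$ decreases. It must cross the level $z=1$, since otherwise $P$ would increase and $Q$ would stay away from zero. After that $P$ and $Q$ decay exponentially, and $z$ tends to a limit $J(s)<1$. The line of equilibria of \eqref{PQ} is normally attracting for $z<1$, so $J$ is smooth. We need a zero of $J$ with $J'\ne0$.

Put $l=s-1$ and $j=1-J(s)$. Let $P_*$ be the maximum of $P$, which is attained at $z=1$. We have
$$
\frac d{dt}\Bigl(\tfrac12(z-1)^2-(z-1)Q+P\Bigr)=Q^2=-Q\dot z .
$$
Integrating up to the level $z=1$, and then over the whole orbit, gives
$$
P_*\le\tfrac12l^2+lP_*,\qquad0<\tfrac12(j^2-l^2)\le(j+l)P_* .
$$
For $l=1$ this gives $j>1$. For $l=1/4$ it gives $P_*\le1/24$ and $j\le1/3$. So $J$ has a zero in $(5/4,2)$.

To see that $J'\ne0$, put $p=\ln P$ and regard $p,Q,z$ as functions of $(t,s)$. With subscripts denoting derivatives, the minors
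$$
w_1=p_tz_s-z_tp_s,\qquad w_2=Q_tp_s-p_tQ_s,\qquad w_3=Q_tz_s-z_tQ_s
$$
satisfy
$$
\dot w_1=w_2,\qquad\dot w_2=w_3-w_2,\qquad\dot w_3=Pw_1-w_3 .
$$
As $t\to\pm\infty$ we have $p_s=O(|t|)$, while $z_t,Q_t,Q_s$ decay exponentially. Thus $(w_1,w_2,w_3)\to(l,0,0)$ as $t\to-\infty$. By variation of constants, $w_3$ and $w_2$ are positive as long as $w_1$ is positive. So $w_1$ increases for all $t$. Its limit at $+\infty$ is $(J-1)J'$, and hence $(J-1)J'\ge l>0$.
\end{proof}

\section{Codimension-one criterion for the birth of pseudohyperbolic attractors}\label{sec5}

Shilnikov's criteria for the birth of the Lorenz attractor \cite{Sh81} and the heteroclinic criterion of \cite[Theorem 5.1]{KKST} concern bifurcations of codimension two in the class of symmetric systems. The next criterion has codimension one. Its proof adapts the rescaling of \cite[Proposition 5.2]{KKST}. We keep the rotation frequency at $O$ fixed and let the number of turns around the axis grow.

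Consider a smooth family of $S$-symmetric vector fields in $\mathbb R^3$ depending on one parameter $e$. Assume the following at $e=0$.
\begin{itemize}
\item[(B1)] Up to a positive factor, the eigenvalues of $O$ are $-1\pm i\vartheta$ and $\hat\nu>0$, with $\vartheta\ne0$. The unstable separatrices of $O$ are segments of the $z$-axis which end at equilibria $O^\pm$.
\item[(B2)] Up to a positive factor, the eigenvalues of $O^\pm$ are $1$, $-\nu$, $-\nu_{ss}$. The $z$-axis corresponds to $-\nu$, and $\hat\nu<\nu<\min(1,\nu_{ss})$.
\item[(B3)] The separatrix $\Gamma$ of $O^+$ is a transverse connection.
\end{itemize}
Let $\delta(e)$ be the signed distance from $\Gamma$ to $W^s_{loc}(O)$ on a cross-section. We take it positive on the side of the separatrix of $O$ which goes to $O^+$.

\begin{theorem}\label{crit}
Assume {\rm(B1)--(B3)}, and let $\delta(e)\ne0$ for small $e>0$. Then there is an infinite sequence of disjoint intervals of positive $e$, accumulating to $0$, on which the system has a symmetric pair of Lorenz attractors if $\delta>0$, and a Sim\'o attractor if $\delta<0$. The Sim\'o attractor is a four-winged angel if $\nu<\nu_1$, and a pair of two-winged angels if $\nu>\nu_2$.
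\end{theorem}

\begin{proof}
We use the standard expansions of the local maps near a saddle and a saddle-focus; see \cite[Chapters 2 and 13]{book}, and \cite[Section 5]{KKST} for the symmetric setting. They hold in coordinates depending continuously on $e$, with remainders uniform in $e$.

Near $O^+$ there are coordinates $(x,y,z_1)$ in which $W^u_{loc}$ is the $y$-axis, $W^s_{loc}=\{y=0\}$, the field $E$ is $\{dx=0\}$, and $S^2$ changes the signs of $x$ and $y$. The section $\{z_1=1\}$ meets the separatrix of $O$ at $x=y=0$. For $|x|\le x_0$ and small $y>0$, the map from this section to $\{y=1\}$, where we denote $(x,z_1)$ by $\xi=(\xi_1,\xi_2)$, is
\begin{equation}\label{T1}
\xi_1=o(y^\nu),\qquad\xi_2=y^\nu+o(y^\nu).
\end{equation}
The derivatives of the remainders are $o(y^\nu)$ in $x$ and $o(y^{\nu-1})$ in $y$.

Near $O$ there are coordinates $(u,z)$ in which $W^s_{loc}=\{z=0\}$ and $W^u_{loc}=\{u=0\}$. Put $n=1/\hat\nu$. The map from the cylinder $\{u=\exp(i\varphi)\}$ to the discs $\{z=\pm1\}$ is
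\begin{equation}\label{T3}
(\varphi,z)\mapsto u=|z|^n\exp\bigl(i(\varphi-n\vartheta\ln|z|)\bigr)+o(|z|^n).
\end{equation}
The derivatives of the remainder are $o(|z|^n)$ in $\varphi$ and $o(|z|^{n-1})$ in $z$.

The map along $\Gamma$ from $\{y=1\}$ to the cylinder has the form
\begin{equation}\label{T2}
\varphi=\varphi_0+O(|\xi|),\qquad z=\delta+a'\xi_1+a\xi_2+o(|\xi|),
\end{equation}
and (B3) means that $a\ne0$. If $\delta>0$, orbits close to $\Gamma$ then follow the axis back to $\{z_1=1\}$. If $\delta<0$, they arrive at the symmetric section, and we apply $S^{-1}$. In both cases the last map is a local diffeomorphism which takes $u=0$ to $(\bar x,\bar y)=(0,0)$. Its composition with \eqref{T3} therefore satisfies
\begin{equation}\label{comp}
\bar y=b|z|^n(\sin\Phi+o(1)),\qquad
\frac{\partial\bar y}{\partial z}=\frac{bn|z|^n}{z}\,(\sin\Phi-\vartheta\cos\Phi+o(1)),
\end{equation}
where $\Phi=\varphi-n\vartheta\ln|z|+\varphi_1$, and $b>0$ and $\varphi_1$ are continuous in $e$. Moreover, $\bar x$ and $\partial(\bar x,\bar y)/\partial\varphi$ are $O(|z|^n)$, and $\partial\bar x/\partial z=O(|z|^{n-1})$.

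Take $c$ and $L$ from Lemma~\ref{metric} for the value of $\nu$ at $e=0$, and put
$$
\mathcal A(e)=bn|a\vartheta|\,|\delta|^{n-1},\qquad\ell(e)=(\mathcal A/c)^{1/(1-\nu)} .
$$
By (B2) we have $n\nu>1$. Hence, as $e\to+0$,
\begin{equation}\label{scale}
\frac{\ell^\nu}{|\delta|}=O\bigl(|\delta|^{(n\nu-1)/(1-\nu)}\bigr)\to0,\qquad
\ell=\frac{\mathcal A\ell^\nu}c=o(|\delta|^n).
\end{equation}

The separatrix $\Gamma$ returns with $\bar y=y_*(e)=b|\delta|^n(\sin\Phi_0(e)+o(1))$, where $\Phi_0$ is the value of $\Phi$ at $(\varphi_0,\delta)$. The function $\Phi_0$ is continuous, and $\vartheta\Phi_0\to+\infty$ as $e\to+0$. So for each large integer $j$ there is a segment of values of $e$ on which $\Phi_0-\pi j\,{\rm sign}\,\vartheta$ runs over $[-\pi/4,\pi/4]$. These segments are disjoint and tend to $0$. At their ends, $y_*/|\delta|^n$ has opposite signs and is bounded away from zero. By \eqref{scale}, each of them contains a point $e_j$ with
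$$
y_*(e_j)=-\sigma_j\ell(e_j),\qquad\sigma_j=(-1)^{j+1}{\rm sign}(a\vartheta\delta).
$$
At these points $\sin\Phi_0=o(1)$ and $\cos\Phi_0=(-1)^j+o(1)$.

Let $e=e_j$, put $y=\ell Y$, and let $\Pi^+=\{|x|\le x_0,\ |Y|\le L\}$. We take $x_0$ so small that the four separatrices at $e=0$ stay away from $\Pi^\pm$. The composition above then describes the first return to $\Pi^+\cup\Pi^-$. By \eqref{T1} and \eqref{scale}, $\xi=o(|\delta|)$ on $\Pi^+\cap\{Y>0\}$. Hence $z=\delta(1+o(1))$ and $\Phi=\Phi_0+o(1)$ there. Formulas \eqref{T2} and \eqref{comp} give
$$
\frac{\partial\bar y}{\partial\xi_2}=\sigma_j\mathcal A\,(1+o(1)),\qquad
\frac{\partial(\bar x,\bar y)}{\partial\xi}=O(\mathcal A).
$$
Composing with \eqref{T1} and using $\mathcal A\ell^{\nu-1}=c$, we obtain for $\bar Y=\bar y/\ell$
$$
\frac{\partial\bar Y}{\partial Y}=(\sigma_jc\nu+o(1))Y^{\nu-1},\qquad
\frac{\partial\bar x}{\partial Y}=O(\ell)\,Y^{\nu-1},\qquad
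\frac{\partial(\bar x,\bar Y)}{\partial x}=o(1),
$$
where $\nu=\nu(e_j)$. Also $\bar x=o(1)$, and $\bar Y=-\sigma_j$ at $Y=+0$. These are the hypotheses of Proposition~\ref{model}, which gives the required attractors at $e=e_j$ for large $j$. They persist on an interval around each $e_j$. So does their type, since it was deduced from strict inequalities.
\end{proof}

It remains to apply the criterion to system \eqref{sys}.

\begin{proof}[Proof of Theorems~\ref{th2} and~\ref{th1}]
Take a small $\varepsilon>0$, and let $h$ be a short piece of the arc given by Theorem~\ref{het}. Conditions (B1) and (B3) hold on $h$. By \eqref{eig}, we have $\nu=O(\varepsilon)$, $\nu_{ss}>1$, and
$$
\frac{\nu}{\hat\nu}=\frac{2\rho}{\sqrt{1-\omega^2}-\rho}+O(\varepsilon).
$$
This ratio exceeds $1$ by \eqref{gap}. Thus (B2) holds and $\nu<\nu_1$. Along a path transverse to $h$, the function $\delta$ changes sign with non-zero velocity. Theorem~\ref{crit}, applied to both halves of the path, gives the two sequences of intervals. Returning to the original variables multiplies the coordinates and $(\rho,\omega)$ by factors of order $\sqrt\mu$. This proves Theorem~\ref{th2}. Together with Proposition~\ref{nec}, it proves Theorem~\ref{th1}.
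\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Here $0<\chi<\pi/2$. Fix $\nu_*\in(\nu_2,1)$ and a small $\kappa$, and tie $\eta$ to $\varepsilon$ by $\eta=4k\varepsilon/\nu_*$. For the truncated family \eqref{trunc}, all $f_i$ vanish. In general, the limits of $f_i/\varepsilon$ as $\varepsilon\to0$ are linear in $a_1,a_2,a_3,b_2$ and in the first derivatives of $a_0,b_0,b_1$ with respect to $\gamma$ and $\beta$. Hence \eqref{small} holds for all small $\varepsilon$ if the family is sufficiently $C^4$-close to \eqref{trunc}. So Proposition~\ref{canard} applies. For $e\in I$ we have
$$
\nu=\frac{4k\varepsilon}{\eta}\bigl(1+O(\kappa)+O(\varepsilon)\bigr)\in(\nu_2,1),\qquad
\hat\nu=O(\varepsilon),\qquad\nu_{ss}>1,\qquad\omega\ne0 .
$$
Since $D$ changes sign on $I$, some component of $\{D<0\}$ has an endpoint $e_0$ with $D(e_0)=0$. Conditions (B1)--(B3) hold at $e_0$, and $\delta<0$ on one side of $e_0$. Theorem~\ref{crit} now gives pairs of two-winged Sim\'o angels, and they persist on an open set of parameters.
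\end{proof}

\end{document}
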